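\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\newcommand{\DL}{\mathcal{DL}}
\newcommand{\negcrossing}{%
  \draw (0,0) .. controls (0,.4) and (.8,.4) .. (.8,.8);
  \draw[white,line width=5pt] (.8,0) .. controls (.8,.4) and (0,.4) .. (0,.8);
  \draw (.8,0) .. controls (.8,.4) and (0,.4) .. (0,.8);}
\newcommand{\asmoothing}{%
  \draw (0,0) .. controls (0,.4) and (.8,.4) .. (.8,0);
  \draw (0,.8) .. controls (0,.4) and (.8,.4) .. (.8,.8);}
\newcommand{\toparrows}{\draw[->] (0,.8) -- (0,1); \draw[->] (.8,.8) -- (.8,1);}

\begin{document}

\title{A short proof of the concordance bounds on the Turaev genus}
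\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung, Kang and Kim proved that any two invariants in their class $\DL$ differ on a knot by at most twice its Turaev genus. We prove this by a short induction on the number of positive crossings of a knot diagram. The induction passes from knots to knots, so the invariants need not be defined for links, and it uses nothing beyond counting state circles.
\end{abstract}
\maketitle

\section{Introduction}

The signature of an alternating knot can be read off from an alternating diagram, and it determines Rasmussen's $s$-invariant and the Ozsv\'ath--Szab\'o $\tau$-invariant through $s=2\tau=-\sigma$. For other knots these three numbers may disagree. How much they disagree is controlled by the \emph{Turaev genus} $g_T$, which is defined from a surface that Turaev \cite{Tur87} associated to a diagram, and which vanishes on alternating knots.

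Indeed, Dasbach and Lowrance \cite{DL11} showed that any two of $s$, $2\tau$ and $-\sigma$ differ by at most $2g_T$. They treated the invariants one at a time, using spanning tree complexes for $s$ and $\tau$ and the Goeritz matrix for $\sigma$. Jung, Kang and Kim \cite{JKK} extended the bound to an axiomatically defined class $\DL$ of link invariants.

We give a simpler proof of their theorem. It applies to the class $\DL_0$ of knot invariants obtained by imposing the axioms on knots only; both classes are defined in Section \ref{mainsection}. The class $\DL_0$ contains
\begin{enumerate}
\item the restriction to knots of every invariant in $\DL$, directly from the definitions;
\item every slice-torus knot invariant, such as $s$, $2\tau$ and the normalized $\mathfrak{sl}_n$ invariants;
\item the invariant $-\sigma$.
\end{enumerate}
By (1), the following statement contains \cite[Theorem 1]{JKK}.

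\begin{thm}\label{bound}
If $\mu$ and $\nu$ belong to $\DL_0$, and in particular if they belong to $\DL$, then every knot $K$ satisfies
\[
\frac12\,|\mu(K)-\nu(K)|\le g_T(K).
\]
\end{thm}

The main application in \cite{JKK} answers a question of Champanerkar and Kofman \cite{CK09} about quasi-alternating knots. We include its deduction from Theorem \ref{bound}, which is theirs, to show that it too can be carried out with concordance invariants of knots alone.

\begin{thm}[Jung--Kang--Kim]\label{application}
Every positive integer is the Turaev genus of infinitely many quasi-alternating knots.
\end{thm}

Let us describe the proof of Theorem \ref{bound} and compare it with that of \cite{JKK}, the only earlier proof known to us. Both establish the Dasbach--Lowrance inequality $\nu(K)\le 1+n_+(D)-s_A(D)$ for a diagram $D$ of $K$, and the plan of reducing it to negative diagrams by band surgeries is due to Jung, Kang and Kim. They smooth all positive crossings, reconnect the pieces along a spanning tree of an auxiliary graph, and untwist the crossings of the tree by an innermost-piece argument. This produces a negative link, which is non-split by a theorem of Cromwell \cite{Cro89}. To apply the result they extend the invariants to links, following \cite{BW08,CC20}.

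We smooth just one positive crossing and immediately rejoin the two components, by smoothing or \emph{doubling} a crossing between them. If there is no such crossing, the original crossing was nugatory and we switch it instead. Inserting crossings to build cobordisms is a standard device, used by Rudolph \cite{Rud93} and, to turn links into knots, by Feller, Lewark and Lobb \cite[Section 2]{FLL}. The observation here is that doubling a negative crossing creates one new circle in the all-$A$ state, and this circle pays exactly for the extra band. The graph, the spanning tree, the innermost-piece argument, the non-splitness theorem and the extensions to links are then no longer needed.

\section{Preliminaries}

Knots and links are oriented, and diagrams lie in $S^2$. We write $D^*$ for the diagram $D$ with all crossings switched, and $K^*$ for the mirror image of $K$. The positive trefoil has signature $-2$.

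\subsection{Quasi-alternating knots}\label{qa}
The class of \emph{quasi-alternating links} \cite{OS05} is generated from the unknot by the following rule: a link $L$ belongs to it if, at some crossing of some diagram, both smoothings $L_0,L_1$ belong to it and $\det L=\det L_0+\det L_1$. We need two facts, and only for Theorem \ref{application}. Connected sums of quasi-alternating knots are quasi-alternating, and the pretzel link $P(a,-b,c)$ with $a,b,c\ge1$ is quasi-alternating whenever $b>\min(a,c)$ \cite[Lemma 2.3 and Theorem 3.2]{CK09}.

\subsection{Turaev surfaces and Turaev genus}
Let $n_+(D)$ and $n_-(D)$ count the positive and negative crossings of a diagram $D$, and let $c(D)$ be their sum. The diagram is \emph{positive} if $n_-(D)=0$ and \emph{negative} if $n_+(D)=0$.

Draw a crossing with both strands pointing upward. Its oriented smoothing consists of two vertical arcs, and its other smoothing is $\asymp$. The \emph{$A$-smoothing} is the oriented one at a positive crossing and $\asymp$ at a negative crossing; the \emph{$B$-smoothing} is the opposite choice. Let $s_A(D)$ be the number of circles in the \emph{all-$A$ state}, in which every crossing is $A$-smoothed, and define $s_B(D)$ likewise. Switching a crossing exchanges its $A$- and $B$-smoothings. So if we put
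\[
u(D)=1+n_+(D)-s_A(D),
\]
then $u(D^*)=1+n_-(D)-s_B(D)$.

For a knot diagram $D$, join the all-$A$ state to the all-$B$ state by one saddle per crossing and fill in every state circle with a disk. The result is the \emph{Turaev surface} of $D$, a closed connected orientable surface of Euler characteristic $s_A(D)+s_B(D)-c(D)$. Its genus $g_T(D)$ therefore satisfies
\begin{equation}\label{genus}
2g_T(D)=2+c(D)-s_A(D)-s_B(D)=u(D)+u(D^*).
\end{equation}
The \emph{Turaev genus} $g_T(K)$ is the least value of $g_T(D)$ among diagrams of $K$.

\section{Main results}\label{mainsection}

An \emph{oriented band surgery} on a link uses an embedded rectangle which meets the link in two opposite sides, and replaces those sides by the other two, compatibly with the orientation of the rest of the link. The oriented smoothing of a crossing is such a surgery, and so is its inverse. An oriented band surgery splits a component in two if both ends of the band lie on it, and merges two components otherwise.

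\begin{defn}[\cite{JKK}]\label{DL}
The class $\DL$ consists of the real-valued invariants $\nu$ of oriented links which are unchanged when all orientations are reversed and have the following properties.
\begin{enumerate}
\item If $n$ oriented band surgeries turn a knot $K$ into a link $L$, then $|\nu(K)-\nu(L)|\le n$.
\item If $D$ is a positive or negative diagram of a non-split link $L$, then $-u(D^*)\le\nu(L)\le u(D)$.
\end{enumerate}
\end{defn}

We use only the following part of this definition.

\begin{defn}\label{DL0}
The class $\DL_0$ consists of the real-valued invariants $\nu$ of oriented knots with the following properties.
\begin{enumerate}
\item[(a)] If two oriented band surgeries turn a knot $K$ into a knot $K'$, then $|\nu(K)-\nu(K')|\le2$.
\item[(b)] We have $\nu(K)\le u(D)$ for every negative diagram $D$ of a knot $K$, and $\nu(K)\ge-u(D^*)$ for every positive one.
\end{enumerate}
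\end{defn}

Knots are non-split, so every invariant in $\DL$ restricts to one in $\DL_0$. Also, mirroring preserves (a) and exchanges the two halves of (b). Hence if $\nu$ lies in $\DL_0$, so does $\nu^*(K)=-\nu(K^*)$.

We next check the examples from the introduction; the proof of Theorem \ref{bound} does not depend on this. A \emph{slice-torus invariant} \cite{Liv04,Lew14} is a homomorphism $\nu$ from the smooth concordance group to $\mathbb R$ such that $\nu\le 2g_4$, with equality on positive torus knots. Here $g_4$ is the slice genus. Examples are $2\tau$ and, for $n\ge2$, the normalized $\mathfrak{sl}_n$ invariants $\hat s_n=s_n/(1-n)$, where $\hat s_2=s$; see \cite{Lew14}.

\begin{lem}\label{examples}
All slice-torus invariants, and also $-\sigma$, belong to $\DL_0$.
\end{lem}

\begin{proof}
Each is a concordance homomorphism $\nu$ with $|\nu|\le2g_4$. Two band surgeries between knots trace out a genus one cobordism, so (a) holds. The reversed mirror image of a negative diagram is a positive diagram of the concordance inverse, so it is enough to check (b) for a positive diagram $D$ of a knot $K$.

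A slice-torus invariant satisfies the slice-Bennequin inequality $\nu(K)\ge1+w-O$ for any diagram of $K$ with writhe $w$ and $O$ Seifert circles; see \cite[Theorem 5]{Lew14}. For our $D$ this says $\nu(K)\ge u(D)$, and $u(D)\ge-u(D^*)$ by \eqref{genus}.

For the signature, let $F$ be the spanning surface made of a disk for each all-$B$ circle and a half-twisted band for each crossing. It has $b_1(F)=c(D)-s_B(D)+1$ and boundary slope $2n_+(D)=2c(D)$ \cite[Section 2]{FKP11}. By \cite{GL78}, $\sigma(K)$ is the signature of a symmetric form on $H_1(F)$ minus half of this slope. Thus $-\sigma(K)\ge c(D)-b_1(F)=s_B(D)-1=-u(D^*)$.
\end{proof}

The whole of the work for Theorem \ref{bound} is in the following lemma.

\begin{lem}\label{mainlem}
If $\nu\in\DL_0$ and $D$ is any diagram of a knot $K$, then $\nu(K)\le u(D)$.
\end{lem}

\begin{proof}
We induct on $n_+(D)$. The case $n_+(D)=0$ is (b). Otherwise, let $E$ be the two-component diagram obtained by the oriented smoothing of a positive crossing $x$. This is the $A$-smoothing, so $E$ and $D$ have the same all-$A$ state, and $u(E)=u(D)-1$.

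\smallskip
\emph{Case 1: the two components of $E$ cross each other}, say at $y$. We modify $E$ at $y$ to get a diagram $D'$.
\begin{itemize}
\item If $y$ is positive, take its oriented smoothing. Then $n_+$ drops by one and $s_A$ is unchanged.
\item If $y$ is negative, double it as in Figure \ref{doubling}. Then $n_+$ is unchanged and $s_A$ grows by one, the new circle lying between the two crossings.
\end{itemize}
Either way, $u(D')=u(E)-1=u(D)-2$. The first move is an oriented smoothing and the second is the inverse of one, so each is an oriented band surgery, and it joins the two components. Hence $D'$ represents a knot $K'$ obtained from $K$ by two oriented band surgeries. Since $n_+(D')<n_+(D)$, property (a) and induction give
\[
\nu(K)\le\nu(K')+2\le u(D')+2=u(D).
\]

\emph{Case 2: the two components of $E$ are disjoint in $S^2$.} Then $x$ is nugatory, so switching $x$ in $D$ gives another diagram $D'$ of $K$: with either sign at $x$, the knot is the connected sum of the two components. In the all-$A$ state of $D$, the two arcs at $x$ come from disjoint pieces of $E$, so they lie on different circles. Switching $x$ merges these circles. Thus $n_+$ and $s_A$ both drop by one, and induction gives $\nu(K)\le u(D')=u(D)$.
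\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\begin{scope}[shift={(0,.4)}] \negcrossing \toparrows \end{scope}
\draw[->] (1.3,.8) -- (2.1,.8);
\begin{scope}[shift={(2.6,0)}] \negcrossing \end{scope}
\begin{scope}[shift={(2.6,.8)}] \negcrossing \toparrows \end{scope}
\begin{scope}[shift={(6,.4)}] \asmoothing \end{scope}
\draw[->] (7.3,.8) -- (8.1,.8);
\begin{scope}[shift={(8.6,0)}] \asmoothing \end{scope}
\begin{scope}[shift={(8.6,.8)}] \asmoothing \end{scope}
\end{tikzpicture}
\caption{Left, doubling a negative crossing. Right, the effect on the all-$A$ state.}
\label{doubling}
\end{figure}

\begin{proof}[Proof of Theorem \ref{bound}]
Choose a diagram $D$ of $K$ with $g_T(D)=g_T(K)$. Apply Lemma \ref{mainlem} to $\mu$ and $D$, and to $\nu^*$ and $D^*$. By \eqref{genus},
\[
\mu(K)-\nu(K)=\mu(K)+\nu^*(K^*)\le u(D)+u(D^*)=2g_T(K).
\]
The same holds with $\mu$ and $\nu$ exchanged.
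\end{proof}

\begin{proof}[Proof of Theorem \ref{application}]
We follow \cite{JKK}. Fix $g\ge1$. For odd $\ell\ge5$, let $P_\ell$ be the pretzel knot $P(\ell,-3,2)$ and let $K_\ell$ be the connected sum of $g$ copies of it. By Section \ref{qa}, $K_\ell$ is quasi-alternating.

The standard diagram of $P_\ell$ has $\ell+5$ crossings, and its two extreme states have $\ell+1$ and $4$ circles, so its Turaev surface has genus one. By \eqref{genus}, this genus is additive under connected sum of diagrams. Hence $g_T(K_\ell)\le g$.

Lewark \cite[Theorem 4]{Lew14} computed that $s(P_\ell)=\ell-3$ and that $\hat s_n(P_\ell)\in\{\ell-5,\ \ell-5+\frac2{n-1}\}$ for all $n\ge3$. These invariants are additive, so Lemma \ref{examples} and Theorem \ref{bound} give
\[
g_T(K_\ell)\ge\frac12\bigl(s(K_\ell)-\hat s_n(K_\ell)\bigr)\ge g-\frac g{n-1}.
\]
As $n$ is arbitrary, $g_T(K_\ell)=g$. The knots $K_\ell$ are pairwise distinct because $s(K_\ell)=g(\ell-3)$.
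\end{proof}

\begin{rem}
Both cases of Lemma \ref{mainlem} occur for the standard diagram of the figure-eight knot, where $(n_+,s_A)=(2,3)$ and $u=0$. Smoothing a positive crossing leaves a negative Hopf diagram with one positive kink. Doubling a negative crossing gives a negative trefoil with that kink, and $(n_+,s_A)=(1,4)$. Switching the kink gives a negative diagram with $(n_+,s_A)=(0,3)$. Two bands have been used, and $u$ has dropped by two.
\end{rem}

\begin{thebibliography}{FKP11}

\bibitem[BW08]{BW08}
A.~Beliakova and S.~Wehrli, \emph{Categorification of the colored Jones polynomial and Rasmussen invariant of links}, Canad. J. Math. \textbf{60} (2008), 1240--1266.

\bibitem[CC20]{CC20}
A.~Cavallo and C.~Collari, \emph{Slice-torus concordance invariants and Whitehead doubles of links}, Canad. J. Math. \textbf{72} (2020), 1423--1462.

\bibitem[CK09]{CK09}
A.~Champanerkar and I.~Kofman, \emph{Twisting quasi-alternating links}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2451--2458.

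\bibitem[Cro89]{Cro89}
P.~R. Cromwell, \emph{Homogeneous links}, J. London Math. Soc. (2) \textbf{39} (1989), 535--552.

\bibitem[DL11]{DL11}
O.~T. Dasbach and A.~M. Lowrance, \emph{Turaev genus, knot signature, and the knot homology concordance invariants}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2631--2645.

\bibitem[FKP11]{FKP11}
D.~Futer, E.~Kalfagianni, and J.~S. Purcell, \emph{Slopes and colored Jones polynomials of adequate knots}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1889--1896.

\bibitem[FLL22]{FLL}
P.~Feller, L.~Lewark, and A.~Lobb, \emph{Squeezed knots}, arXiv:2202.12289 (2022).

\bibitem[GL78]{GL78}
C.~McA. Gordon and R.~A. Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem[JKK20]{JKK}
H.~Jung, S.~Kang, and S.~Kim, \emph{Concordance invariants and the Turaev genus}, arXiv:2010.00031 (2020).

\bibitem[Lew14]{Lew14}
L.~Lewark, \emph{Rasmussen's spectral sequences and the $\mathfrak{sl}_N$-concordance invariants}, Adv. Math. \textbf{260} (2014), 59--83. Theorem numbers refer to arXiv:1310.3100.

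\bibitem[Liv04]{Liv04}
C.~Livingston, \emph{Computations of the Ozsv\'ath--Szab\'o knot concordance invariant}, Geom. Topol. \textbf{8} (2004), 735--742.

\bibitem[OS05]{OS05}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

\bibitem[Rud93]{Rud93}
L.~Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 51--59.

\bibitem[Tur87]{Tur87}
V.~G. Turaev, \emph{A simple proof of the Murasugi and Kauffman theorems on alternating links}, Enseign. Math. (2) \textbf{33} (1987), 203--225.

\end{thebibliography}
\end{document}
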